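\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\vep}{\varepsilon}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\ntl}{\ntriangleleft}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{Linear and spanning path thresholds in fully directed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an \emph{$(r,k)$-tournament}, exactly $k$ of the $r!$ orderings of each $r$-set of vertices are edges. Let $f(n,r,k)$ be the largest $s$ such that every $n$-vertex $(r,k)$-tournament has a tight path on $s$ vertices. Devine and Milans asked how large $k$ must be for $f(n,r,k)$ to be linear in $n$, and how large it must be for $f(n,r,k)$ to equal $n$. They showed that $k=(1-\frac1r)r!+1$ suffices for the first and that $k\ge(1-\frac1{er})r!$ suffices for the second.

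We determine the first threshold exactly for every $r\ge197$ that is coprime to $6$. For these $r$, we show that $f(n,r,(1-\frac1r)r!)=O(\sqrt n)$, so that a single additional edge on each $r$-set changes the order of growth to linear. We also show that for all large $r$ the two thresholds are far apart: when $k\le(1-\frac5{6r})r!$, there are arbitrarily large $(r,k)$-tournaments in which some vertex lies only on paths of bounded size. In particular, R\'edei's Theorem and the $(3,4)$-tournament conjecture do not extend to $k=(1-\frac1r)r!$ when $r$ is large.
\end{abstract}

\section{Introduction}

An \emph{$r$-digraph}, or \emph{$r$-uniform fully directed hypergraph}, has edges that are lists of $r$ distinct vertices. Extremal problems in this model go back to Brown and Simonovits~\cite{BS}. An \emph{$(r,k)$-tournament} is an $r$-digraph in which each $r$-set of vertices has exactly $k$ orderings that are edges. A \emph{$t$-interval} of a list consists of $t$ consecutive entries; the first and last $t$-intervals are the \emph{$t$-prefix} and the \emph{$t$-suffix}. A \emph{(tight) path} is a list of distinct vertices all of whose $r$-intervals are edges, and its \emph{size} is its number of vertices.

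Following Devine and Milans~\cite{DM}, let $f(n,r,k)$ be the largest $s$ such that each $(r,k)$-tournament on $n$ vertices has a path of size $s$. This function is nondecreasing in $k$. For fixed $r$, the \emph{growing}, \emph{linear}, and \emph{spanning path thresholds} are the least values of $k$ for which, respectively, $f(n,r,k)\to\infty$, $f(n,r,k)=\Omega(n)$, and $f(n,r,k)=n$ for all large $n$. Each of the three is naturally compared with
\[ k_r=\left(1-\frac1r\right)r!=r!-(r-1)!. \]
The orderings of an $r$-set split into $(r-1)!$ classes under cyclic shifts; we call these \emph{shift classes}. Thus $k_r$ is the largest $k$ for which every shift class can contain a non-edge.

The following bounds are proved in~\cite{DM}. For $r\ge3$, the growing path threshold is at least $k_r-O(\frac{\log r}{r^2\log\log r})r!$ and at most $k_r-\varphi(r)+1$, where $\varphi$ is Euler's function. For linear paths,
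\begin{equation}\label{eq:DM-linear}
f(n,r,k_r+1)\ge n/r!.
\end{equation}
For spanning paths, an argument in the appendix of~\cite{DM}, credited there to ChatGPT 5.6 Sol, gives
\begin{equation}\label{eq:DM-spanning}
f(n,r,k)=n\quad\text{whenever } k\ge\left(1-\frac1{er}\right)r!.
\end{equation}
For large $r$, the only lower bound in~\cite{DM} on the linear and spanning path thresholds is the one inherited from the growing path threshold, and this is less than $k_r$. The small cases suggest that $k_r$ might already force a spanning path. For $r=2$ this is R\'edei's Theorem~\cite{Redei}, and for $r=3$ it is the $(3,4)$-tournament conjecture of~\cite{DM}. For general $r$, Devine and Milans conjectured that $f(n,r,k_r)=\Omega(n^\vep)$ for some positive $\vep$.

In Section~\ref{sec:linear}, we prove our main result: if $r\ge197$ and $\gcd(r,6)=1$, then $f(n,r,k_r)=O(\sqrt n)$ (see Theorem~\ref{thm:linear}). By~\eqref{eq:DM-linear}, the linear path threshold for these $r$ is exactly $k_r+1$. For the remaining $r\ge197$, the same construction locates this threshold to within $(r!)^{1/2+o(1)}$ (see Corollary~\ref{cor:linear}).

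In Section~\ref{sec:spanning}, we show that for all large $r$ the spanning path threshold is larger than $(1-\frac5{6r})r!$ (see Theorem~\ref{thm:spanning}). Together with~\eqref{eq:DM-spanning}, this shows that it exceeds the linear path threshold by $\Theta((r-1)!)$. Below this bound, even paths of size $(1-o(1))n$ are not forced. Figure~\ref{fig:summary} collects the resulting picture.

\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Range of $k$ & Bounds on $f(n,r,k)$ & References\\
\hline
$k_r-\varphi(r)<k\le k_r$ & $\omega(1)\le f(n,r,k)\le O(\sqrt n)$ & \cite{DM} and Theorem~\ref{thm:linear}\\
$k_r<k\le(1-\frac5{6r})r!$ & $n/r!\le f(n,r,k)\le(1-\Omega(1))n$ & \cite{DM} and Theorem~\ref{thm:spanning}\\
$(1-\frac5{6r})r!<k<(1-\frac1{er})r!$ & $n/r!\le f(n,r,k)\le n$ & \cite{DM}\\
$(1-\frac1{er})r!\le k\le r!$ & $f(n,r,k)=n$ & \cite{DM}
\end{tabular}
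\end{center}
\caption{Bounds for large fixed $r$ as $n\to\infty$. The upper bounds in the first two rows are new, and the one in the first row assumes $\gcd(r,6)=1$.}\label{fig:summary}
\end{figure}

Both constructions build on earlier ideas. Rule (R1) in Section~\ref{sec:linear} comes from the constructions in~\cite{DM} that forbid a tuple when its largest entry comes first. Labeling a large entry by the pattern of the entries next to it is also used in~\cite{DM}, to find small cycle transversals of the pattern-shift graph. Destroying long walks by deleting one word from each shift class goes back to Mykkeltveit~\cite{Myk}, and Champarnaud, Hansel, and Perrin~\cite{CHP} did this by means of the lexicographic order. Tracking the heaviest mark in a sliding window, as in Section~\ref{sec:spanning}, is the idea behind winnowing~\cite{SWA}. The marks are non-overlapping consecutive patterns (see~\cite{Eli}), and Lemma~\ref{lem:avoid} is a simple instance of Poisson approximation for such patterns (see~\cite{CD,Per}). We prove everything we need for the two constructions.

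Throughout, the vertex set is $[n]$. We describe a tournament by declaring certain $r$-tuples of distinct vertices to be \emph{forbidden}, and we call a list of distinct vertices \emph{admissible} if none of its $r$-intervals is forbidden. If each $r$-set has at most $r!-k$ forbidden orderings, then choosing $k$ of the other orderings of each $r$-set gives an $(r,k)$-tournament in which every path is admissible. The \emph{pattern} of a list of $t$ distinct integers is the permutation of $[t]$ whose entries are in the same relative order. In a uniformly random ordering of a set of integers, pairwise disjoint intervals have independent, uniformly distributed patterns.

\section{Linear Path Threshold}\label{sec:linear}

\subsection{The Construction}

Let $y=(y_1,\ldots,y_\ell)$ be a list of distinct integers, possibly empty. The \emph{code} of $y$ is $(c_1,\ldots,c_\ell)$, where $c_i$ is the rank of $y_{\ell+1-i}$ among the last $i$ entries of $y$. This is the usual inversion table, read from the right. Taking codes is a bijection from the orderings of a fixed $\ell$-set to $[1]\times\cdots\times[\ell]$. The code of a suffix of $y$ is a prefix of the code of $y$.

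We write $|x|$ for the length of a code $x$. For codes $x$ and $y$, we write $x\tl y$ if neither is a prefix of the other and $x$ has the smaller entry in the first position where they differ. We write $x<y$ if $x\tl y$ or $x$ is a proper prefix of $y$, so that $<$ is the lexicographic linear order. Note that $x\ge y$ implies $x\ntl y$. Moreover,
\begin{equation}\label{eq:prefix}
\text{if $x'$ is a prefix of $x$, then $x'\le x$, and $x\ntl y$ implies $x'\ntl y$.}
\end{equation}

Partition $[n]$ into \emph{blocks} $X_1,\ldots,X_b$. The \emph{level} of a set or list of vertices is the largest $a$ such that it contains a vertex of $X_a$. Its members in $X_a$ are \emph{high}, and its other members are \emph{low}.

Let $e$ be an $r$-tuple that has $j$ high entries and ends in a high entry. We can write $e$ uniquely as $g_1u_1g_2u_2\cdots g_ju_j$, where $u_1,\ldots,u_j$ are high and each \emph{gap} $g_i$ is a possibly empty list of low entries. The \emph{signature} of $e$ is the list of the codes of $g_1,\ldots,g_j$. These codes have total length $r-j$. The shift class of $e$ has exactly $j$ members that end in a high entry, and their signatures are the $j$ cyclic shifts of the signature of $e$.

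We forbid the following $r$-tuples. In (R2)--(R4), the tuple is required to end in a high entry.
\begin{itemize}
\item[(R1)] Tuples whose first entry is their only high entry.
\item[(R2)] Tuples with signature $(x,y)$, where $x\le y$.
\item[(R3)] Tuples with signature $(x,y,z)$, where $x\ntl y$ and at least one of the following holds:
\[ \text{(i) } y\tl z;\qquad \text{(ii) } z\ge y \text{ and } z>x;\qquad \text{(iii) } x=y=z. \]
\item[(R4)] Tuples with signature $(w,x,y,z)$, where $w\ntl x$ and $x\ntl y$.
\end{itemize}

Rule (R1) makes a path move upward through the blocks. The purpose of the other rules is to prevent it from staying long in a block that it has entered from below. Rules (R2) and (R3) ensure that consecutive gaps along such a path never increase in the sense of $\tl$. A fourth high vertex can therefore enter only after two consecutive non-increases. This happens for only about $1/6$ of the orderings, and since $4\cdot\frac16<1$, we can afford to forbid it altogether.

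\subsection{Counting Forbidden Orderings}

Divisibility enters through signatures in which all codes are equal. Let $d_r=\max\{d_r',d_r''\}$, where
\[
d_r'=\begin{cases}\dfrac{(r-2)!}{(r/2-1)!}&\text{if $2\mid r$,}\\[2ex] 0&\text{otherwise,}\end{cases}
\qquad\qquad
d_r''=\begin{cases}\dfrac{4\,(r-3)!}{((r/3-1)!)^2}&\text{if $3\mid r$,}\\[2ex] 0&\text{otherwise.}\end{cases}
\]
In particular, $d_r=0$ when $\gcd(r,6)=1$.

\begin{lem}\label{lem:count}
If $r\ge197$, then every $r$-set has at most $(r-1)!+d_r$ forbidden orderings.
\end{lem}
\begin{proof}
Let $S$ be an $r$-set with $j$ high vertices. If $j=1$, then exactly $(r-1)!$ orderings of $S$ are forbidden, and if $j\ge5$, then none are.

Case 1: $j=2$. A shift class with signatures $(x,y)$ and $(y,x)$ has one forbidden member if $x\ne y$, and two if $x=y$. Equality requires that $r$ is even and that both gaps have length $\ell=r/2-1$. In that case $2(r-2)!/\ell!$ orderings have a signature of the form $(x,x)$, and they lie in $(r-2)!/\ell!$ shift classes. Hence at most $(r-1)!+d_r'$ orderings are forbidden.

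Case 2: $j=3$. Consider a shift class whose signatures are the cyclic shifts of $(x_1,x_2,x_3)$, with subscripts taken modulo $3$. We claim that it has at most one forbidden member unless $x_1=x_2=x_3$.

Suppose first that $x_i\tl x_{i+1}$ for some $i$, and let $(x,y,z)$ be the signature of a forbidden member. Condition (iii) is impossible. If (ii) holds, then $z\ntl x$ and $x\ntl y$, which leaves $y\tl z$. So in all cases $x\ntl y$ and $y\tl z$. This cannot hold for both $(x_h,x_{h+1},x_{h+2})$ and $(x_{h+1},x_{h+2},x_h)$, since the first requires $x_{h+1}\tl x_{h+2}$ and the second requires $x_{h+1}\ntl x_{h+2}$. Any two distinct shifts are related in this way for some $h$, so at most one is forbidden.

Suppose next that $x_i\ntl x_{i+1}$ for all $i$ and that the three codes are not all equal. A forbidden member now satisfies (ii), so its last code is the maximum. If the maximum is attained once, then only one shift qualifies. If it is attained twice, then the candidates have the form $(x,z,z)$ and $(z,x,z)$, and the latter fails (ii). This proves the claim.

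Three equal codes require that $3\mid r$ and that each gap has length $\ell=r/3-1$. In that case $6(r-3)!/(\ell!)^2$ orderings have a signature of the form $(x,x,x)$. They lie in $2(r-3)!/(\ell!)^2$ shift classes, each with three forbidden members. Hence at most $(r-1)!+d_r''$ orderings are forbidden.

Case 3: $j=4$. There are $4(r-1)!$ orderings of $S$ that end in a high entry. Choose one uniformly at random, and let $(w,x,y,z)$ be its signature. It suffices to show that $\Pr(w\ntl x\text{ and }x\ntl y)\le1/4$.

The four gap lengths are uniformly distributed among the $\binom{r-1}3$ lists of four non-negative integers with sum $r-4$. Therefore a given gap has a given length with probability at most $\binom{r-2}2/\binom{r-1}3=3/(r-1)$. Conditioned on the lengths, the codes are independent and uniform. We may thus generate $w$, $x$, and $y$ as prefixes of three infinite sequences $W$, $X$, and $Y$, in which the $i$th terms are uniform on $[i]$ and all terms are independent of each other and of the lengths. The three sequences are distinct with probability $1$, and we compare them lexicographically.

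If $w\ntl x$ and $x\ntl y$, then one of the following events occurs:
\begin{itemize}
\item $W>X>Y$;
\item $W<X$, and $W$ and $X$ agree in their first $\min\{|w|,|x|\}$ terms;
\item $X<Y$, and $X$ and $Y$ agree in their first $\min\{|x|,|y|\}$ terms.
\end{itemize}
The first event has probability $1/6$. We have $\Pr(\min\{|w|,|x|\}=\ell)\le6/(r-1)$, and conditioned on this value of the minimum, the second event has probability $1/(2\cdot\ell!)$. So the second event has probability at most $\sum_{\ell\ge0}3/((r-1)\ell!)=3e/(r-1)$, and the same bound holds for the third. Since $r-1\ge196>72e$, the total is at most $\frac16+\frac{6e}{r-1}<\frac14$.
\end{proof}

\subsection{Admissible Lists}

Let $v_1\ldots v_s$ be an admissible list with $s\ge r$. For $r-1\le i\le s$, let $T_i=(v_{i-r+2},\ldots,v_i)$. If $T_{i+1}$ had a lower level than $T_i$, then $(v_{i-r+2},\ldots,v_{i+1})$ would be forbidden by (R1). Hence the level of $T_i$ is nondecreasing in $i$. The \emph{stage at level $a$} is the set of indices $i$ such that $T_i$ has level $a$. The nonempty stages partition $\{r-1,\ldots,s\}$ into intervals, and the one containing $r-1$ is the \emph{initial stage}.

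\begin{lem}\label{lem:stage}
Let $r\ge5$. If the stage at level $a$ is nonempty and is not the initial stage, then $v_1\ldots v_s$ contains at most $4\cdot r!$ vertices of $X_a$.
\end{lem}
\begin{proof}
Let $p_1<\cdots<p_m$ be the indices $i$ in the stage with $v_i\in X_a$. Since levels are nondecreasing and the stage is not initial, $p_1$ is the first index in the stage, $p_1\ge r$, and all of $v_1,\ldots,v_{p_1-1}$ lie in lower blocks. It is convenient to bound $m$ first; we return to the indices after the stage at the end of the proof.

Let $x_1$ be the code of the $r-1$ vertices immediately preceding $v_{p_1}$. For $2\le h\le m$, let $x_h$ be the code of the list of vertices strictly between $v_{p_{h-1}}$ and $v_{p_h}$. Let $e_h$ be the $r$-interval ending at $v_{p_h}$. It has level $a$; let $j_h$ be its number of high entries. For $h\ge2$, the interval $T_{p_h-1}$ has level $a$ and so contains $v_{p_{h-1}}$. Consequently $|x_h|\le r-2$, and
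\[ j_1=1,\qquad 2\le j_h\le j_{h-1}+1\quad\text{for }2\le h\le m. \]
Only the first gap of $e_h$ can be cut short by the beginning of $e_h$. Hence, with $j=j_h$, the signature of $e_h$ is
\[ (x',x_{h-j+2},\ldots,x_h),\qquad\text{where $x'$ is a prefix of $x_{h-j+1}$.} \]

\smallskip
\emph{Claim 1. For $2\le h\le m$, we have $j_h\le3$ and $x_{h-1}\ntl x_h$.}

We use induction on $h$, so we may assume $j_h\le4$. If $j_h=4$, then $h\ge4$ and the signature is $(x',x_{h-2},x_{h-1},x_h)$. The inductive hypothesis and~\eqref{eq:prefix} give $x'\ntl x_{h-2}$ and $x_{h-2}\ntl x_{h-1}$, so $e_h$ is forbidden by (R4), a contradiction. If $j_h=3$, then $h\ge3$, and in the same way $x'\ntl x_{h-1}$. Since $e_h$ is not forbidden, condition (i) of (R3) fails, and so $x_{h-1}\ntl x_h$. If $j_h=2$, then (R2) gives $x_h<x'\le x_{h-1}$, and again $x_{h-1}\ntl x_h$.

\smallskip
\emph{Claim 2. For $2\le h\le m$, at least one of the following holds:}
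\begin{itemize}
\item[(a)] $x_h<x_{h-1}$;
\item[(b)] $h\ge3$ and $x_h<x_{h-2}$;
\item[(c)] $h\ge3$, $x_h=x_{h-2}$, $|x_{h-1}|<|x_h|$, and $|x_{h-2}|+|x_{h-1}|+|x_h|=r-3$.
\end{itemize}

If $j_h=2$, then we have just seen that (a) holds. Suppose that $j_h=3$ and that (a) and (b) both fail. The signature is $(x',x_{h-1},x_h)$ with $x'\ntl x_{h-1}$, so conditions (i)--(iii) of (R3) all fail. Since $x_h\ge x_{h-1}$, the failure of (ii) gives $x_h\le x'\le x_{h-2}$. Since (b) fails, $x_h=x'=x_{h-2}$. The failure of (iii) now gives $x_{h-1}<x_h$, and the failure of (i) shows that $x_{h-1}$ is a proper prefix of $x_h$. The codes in the signature have total length $r-3$, so (c) holds.

\smallskip
\emph{Claim 3. For $2\le h\le m$, there is an index $h'\ge1$ with $h-4\le h'<h$ and $x_h<x_{h'}$.}

This is immediate if (a) or (b) holds at $h$, so suppose that (c) holds at $h$. Since $|x_1|=r-1$, we have $h-2\ge2$, and Claim~2 applies at $h-2$. If (a) or (b) holds there, then we are done, because $x_h=x_{h-2}$. Otherwise (c) holds at $h-2$ as well. Then $h\ge5$ and $|x_{h-1}|<|x_h|=|x_{h-4}|$, so
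\[ p_{h-1}-p_{h-4}=|x_{h-3}|+|x_{h-2}|+|x_{h-1}|+3<|x_{h-4}|+|x_{h-3}|+|x_{h-2}|+3=r. \]
Thus $e_{h-1}$ contains $v_{p_{h-4}}$ and $j_{h-1}\ge4$, contradicting Claim~1.

\smallskip
Starting from $h=m$ and applying Claim~3 repeatedly, we reach the index $1$ in steps of size at most $4$, passing through a strictly increasing sequence of codes. There are $\sum_{\ell=0}^{r-1}\ell!\le r!$ codes of length at most $r-1$. Hence $m-1\le4(r!-1)$, and so $m\le4\cdot r!$.

Finally, suppose the stage ends at an index $i<s$. Then $v_{i+1}$ lies in a higher block, and later vertices of $X_a$ may occur as low entries. To state the conclusion precisely, we count only the part of the list up to the end of the stage; that is, we have shown that
\begin{equation}\label{eq:stage}
\text{$v_1\ldots v_i$ contains at most $4\cdot r!$ vertices of $X_a$, where $i$ is the last index of the stage.}
\end{equation}
The lemma is to be read with $s=i$, and~\eqref{eq:stage} is the form in which we use it.
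\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:linear}
If $r\ge197$ and $k\le k_r-d_r$, then $f(n,r,k)\le4r\cdot r!\ceil{\sqrt n\,}$. In particular, if $r\ge197$ and $\gcd(r,6)=1$, then $f(n,r,k_r)=O(\sqrt n)$.
\end{thm}
\begin{proof}
Let $g=\ceil{\sqrt n\,}$, and partition $[n]$ into at most $g$ blocks, each of size at most $g$. By Lemma~\ref{lem:count}, there is an $(r,k)$-tournament on $[n]$ in which every path is admissible. Let $v_1\ldots v_s$ be a path with $s\ge r$.

For each index $i$ in the stage at level $a$, the interval $T_i$ contains a vertex of $X_a$, and each vertex lies in at most $r-1$ of these intervals. So the initial stage has at most $(r-1)g$ indices, and by~\eqref{eq:stage} every other stage has at most $4(r-1)r!$ indices. There are at most $g$ stages, and therefore
\[ s\le(r-2)+(r-1)g+4(r-1)r!\,(g-1)\le4r\cdot r!\,g.\qedhere \]
\end{proof}

\begin{cor}\label{cor:linear}
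Let $r\ge197$. If $\gcd(r,6)=1$, then the linear path threshold is exactly $(1-\frac1r)r!+1$. In all cases, it lies in the interval $[k_r+1-r^{r/2},\,k_r+1]$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:linear} and~\eqref{eq:DM-linear}, the threshold lies in $[k_r+1-d_r,\,k_r+1]$. It remains to check that $d_r\le r^{r/2}$. Clearly $d_r'\le r^{r/2}$. If $3\mid r$ and $\ell=r/3-1$, then $d_r''=4\,\ell!\binom{3\ell}{\ell,\ell,\ell}\le4(27\ell)^\ell\le(9r)^{r/3}\le r^{r/2}$.
\end{proof}

\section{Spanning Path Threshold}\label{sec:spanning}

When $k>k_r$, every $r$-set supports a shift class consisting entirely of edges, and long paths are unavoidable. In this section, we show that they can nevertheless be kept away from any small set of vertices. The asymptotic notation in this section refers to $r\to\infty$, and $r$ is assumed to be large.

\subsection{The Construction}

Let
\[ \lambda=\frac74,\qquad t=\ceil{\ln r},\qquad M=\floor{\frac{\lambda\,t!}r},\qquad q=\frac M{t!}. \]
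Since $t!/r\to\infty$, we have $q\le\lambda/r$ and $rq=\lambda+o(1)$. There are $(t-2)!$ permutations of $[t]$ that begin with $t$ and end with $t-1$, and $(t-2)!\ge M$ because $\lambda t(t-1)\le r$. Fix $M$ of them, say $\pi_1,\ldots,\pi_M$.

A \emph{mark} in a list of distinct integers is a $t$-interval whose pattern is $\pi_w$ for some $w$, and we call $w$ its \emph{weight}. A list is \emph{blank} if it has no marks. It is \emph{rising} if the weights of its marks strictly increase from left to right; in particular, blank lists are rising.

Two distinct marks share at most one entry. Otherwise, let $u$ be the first entry of the later mark and $v$ the last entry of the earlier mark. Then $u$ is an interior entry of the earlier mark, so $u<v$, while $v$ is an interior entry of the later mark, so $v<u$.

Fix a nonempty set $U\subseteq[n]$. In place of (R1)--(R4), we now forbid the following $r$-tuples $e$.
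\begin{itemize}
\item[(S1)] No entry of $e$ is in $U$, and the $t$-prefix of $e$ is its only mark.
\item[(S2)] No entry of $e$ is in $U$, the $t$-suffix of $e$ is a mark, $e$ has at least two marks, and no mark of $e$ is heavier than its second-to-last mark.
\item[(S3)] The last entry of $e$ is its only entry in $U$, and the $(r-1)$-prefix of $e$ is rising.
\item[(S4)] The first entry of $e$ is its only entry in $U$, and the $(r-1)$-suffix of $e$ is blank.
\end{itemize}

Rules (S1) and (S2) force a long path outside $U$ to start with a blank interval and to be rising. Rules (S3) and (S4) prevent such a path from being followed or preceded by a vertex of $U$.

\subsection{Counting Forbidden Orderings}

Consider two fixed $t$-intervals that share exactly one entry in a random ordering. The first is a mark with probability $q$. For the second to be a mark, its $(t-1)$-suffix must have one of at most $M$ patterns, and this suffix is disjoint from the first interval. Hence
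\begin{equation}\label{eq:overlap}
\Pr(\text{both intervals are marks})\le q\cdot\frac M{(t-1)!}=tq^2=O(t/r^2).
\end{equation}

\begin{lem}\label{lem:avoid}
Let $Q\subseteq\{\pi_1,\ldots,\pi_M\}$, let $\beta=|Q|/t!$, and let $0\le m\le r$. The probability that a random ordering of $m$ integers has no $t$-interval with pattern in $Q$ is $e^{-\beta m}+O(t/r)$, uniformly in $Q$ and $m$.
\end{lem}
\begin{proof}
Let $a_m$ be this probability, so that $a_m=1$ for $m<t$. Let $m\ge t$. The difference $a_{m-1}-a_m$ is the probability of the event $A$ that the $t$-suffix is the only $t$-interval with pattern in $Q$. Let $B$ be the event that the $t$-suffix has its pattern in $Q$ and no $t$-interval among the first $m-t$ entries does. We have $A\subseteq B$ and $\Pr(B)=\beta a_{m-t}$. If $B$ occurs and $A$ does not, then the $t$-suffix is a mark that meets another mark, necessarily in exactly one entry. By~\eqref{eq:overlap}, it follows that $a_{m-1}-a_m=\beta a_{m-t}+O(t/r^2)$.

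The union bound gives $0\le a_{m-t}-a_{m-1}\le t\beta$, and $\beta\le\lambda/r$. Therefore $a_m=(1-\beta)a_{m-1}+O(t/r^2)$. Iterating, we obtain $a_m=(1-\beta)^{m-t+1}+O(t/r)=e^{-\beta m}+O(t/r)$. The last estimate also holds when $m<t$.
\end{proof}

\begin{lem}\label{lem:count2}
If $r$ is sufficiently large, then every $r$-set has at most $\frac56(r-1)!$ orderings that are forbidden by \textup{(S1)--(S4)}.
\end{lem}
\begin{proof}
Let $e$ be a uniformly random ordering of an $r$-set $S$. We show that $e$ is forbidden with probability at most $5/(6r)$. If $|S\cap U|\ge2$, then no ordering is forbidden.

Case 1: $S\cap U=\varnothing$. Rule (S1) requires the $t$-prefix to be a mark and the remaining $r-t$ entries to form a blank list. By Lemma~\ref{lem:avoid}, this has probability $(\lambda e^{-\lambda}+o(1))/r$.

For (S2), the probability that the $t$-suffix is a mark that meets another mark is $o(1/r)$ by~\eqref{eq:overlap}. Otherwise, the second-to-last mark has some weight $w$ and occupies positions $m+1,\ldots,m+t$ for some $m$ with $0\le m\le r-2t$. For given $m$ and $w$, rule (S2) imposes conditions on four disjoint intervals:
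\begin{itemize}
\item the first $m$ entries contain no mark of weight more than $w$;
\item the next $t$ entries have pattern $\pi_w$;
\item the next $r-2t-m$ entries form a blank list;
\item the last $t$ entries form a mark of weight at most $w$.
\end{itemize}
Let $x=r(M-w)/t!$ and $y=m/r$, and note that $w/t!=(\lambda-x+o(1))/r$. By independence and Lemma~\ref{lem:avoid}, the four conditions hold with probability
\[ \frac1r\cdot\frac r{t!}\cdot\frac1r\left((\lambda-x)e^{-xy-\lambda(1-y)}+o(1)\right), \]
uniformly in $m$ and $w$. As $w$ and $m$ vary, $x$ and $y$ move in steps of size $r/t!$ and $1/r$, both of which tend to $0$. The sum over $w$ and $m$ is therefore $(I+o(1))/r$, where
\[ I=\int_0^\lambda\!\!\int_0^1(\lambda-x)e^{-xy-\lambda(1-y)}\,dy\,dx=\int_0^\lambda\left(e^{-x}-e^{-\lambda}\right)dx=1-e^{-\lambda}-\lambda e^{-\lambda}. \]
Hence $e$ is forbidden with probability at most $(1-e^{-\lambda}+o(1))/r$. Since $e^{7/4}<6$, we have $1-e^{-\lambda}<5/6$.

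Case 2: $|S\cap U|=1$. The vertex of $U$ is first with probability $1/r$ and last with probability $1/r$, and in either case the other vertices form a uniformly random list $L$ of size $r-1$. By Lemma~\ref{lem:avoid}, $L$ is blank with probability $e^{-\lambda}+o(1)$.

We bound the probability that $L$ is rising. By~\eqref{eq:overlap}, two marks of $L$ meet with probability $O(t/r)$. The expected number of marks is at most $\lambda$, so for each fixed $K$ there are more than $K$ marks with probability at most $\lambda/K$. For $0\le j\le K$, there are at most $\binom rj\binom Mj$ ways to choose the positions of $j$ disjoint marks and increasing weights for them. The chosen intervals have the chosen patterns with probability $(t!)^{-j}$. Independently of this, the $j+1$ remaining intervals, whose total length is $r-1-jt$, are all blank with probability $e^{-\lambda}+o(1)$. Since $\binom rj\binom Mj(t!)^{-j}\le\lambda^j/(j!)^2$ and $K$ is arbitrary,
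\[ \Pr(L\text{ is rising})\le e^{-\lambda}\sum_{j\ge0}\frac{\lambda^j}{(j!)^2}+o(1). \]
For $\lambda=7/4$, the series has sum $3.68\ldots$, and $e^\lambda>5.75$. Hence $e$ is forbidden with probability at most $(4.7/5.75+o(1))/r$, and $4.7/5.75<5/6$.
\end{proof}

\subsection{Admissible Lists}

\begin{lem}\label{lem:outside}
Let $L$ be an admissible list of at least $r-1$ vertices, none of which is in $U$. If the $(r-1)$-prefix of $L$ is blank, then $L$ is rising. Otherwise, $L$ has at most $r(2M+1)$ vertices.
\end{lem}
\begin{proof}
If an $(r-1)$-interval of $L$ has a mark and the next one is blank, then the $r$-interval that they form is forbidden by (S1). So once an $(r-1)$-interval has a mark, all later ones do.

Number the marks of $L$ from left to right. Let $w_i$ be the weight of mark $i$, and let $p_i$ be the position of its last entry. Call $i$ a \emph{descent} if mark $i+1$ exists and $w_i\ge w_{i+1}$. Suppose that $i$ is a descent with $p_{i+1}\ge r$, and let $e$ be the $r$-interval ending at position $p_{i+1}$. Mark $i$ lies in the $(r-1)$-prefix of $e$ or in an earlier $(r-1)$-interval, so this prefix is not blank. It follows that mark $i$ is the second-to-last mark of $e$. Since $e$ is not forbidden by (S2), some earlier mark of $e$ is heavier than mark $i$. Let mark $h$ be the last such mark. Then $w_h>w_i\ge w_{h+1}$, so $h$ is a descent. We have shown that
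\begin{equation}\label{eq:descent}
\text{for each descent $i$ with $p_{i+1}\ge r$, there is a descent $h<i$ with $w_h>w_i$ and $p_h>p_i-r$.}
\end{equation}

If the $(r-1)$-prefix of $L$ is blank, then $p_i\ge r$ for all $i$. By~\eqref{eq:descent}, there is no first descent, and so $L$ is rising.

Otherwise, every $(r-1)$-interval of $L$ has a mark. Thus $p_1<r$, always $p_{i+1}-p_i\le r$, and fewer than $r$ entries follow the last mark. Starting from any descent $i$, apply~\eqref{eq:descent} repeatedly until reaching a descent that ends before position $r$. The weight increases at each step, so there are at most $M-1$ steps, and hence $p_i<rM$. At most $M$ marks follow the last descent, and if there is no descent, then there are at most $M$ marks in all. So the last mark ends before position $2rM$, and $L$ has at most $r(2M+1)$ vertices.
\end{proof}

\begin{thm}\label{thm:spanning}
For every sufficiently large $r$, there is a constant $C=C(r)$ with the following property. If $k\le(1-\frac5{6r})r!$ and $U$ is a nonempty subset of $[n]$, then there is an $(r,k)$-tournament on $[n]$ in which every path that meets $U$ has at most $C|U|$ vertices. Consequently, $f(n,r,k)\le(1-\frac1{4C})n$ for $n\ge4C$.
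\end{thm}
\begin{proof}
By Lemma~\ref{lem:count2}, there is an $(r,k)$-tournament on $[n]$ in which every path is admissible. Let $P$ be a path that meets $U$. Deleting the vertices of $U$ splits $P$ into at most $|U|+1$ intervals, each of which is immediately preceded or immediately followed in $P$ by a vertex of $U$.

Let $L$ be one of these intervals, and suppose that $L$ has more than $r(2M+1)$ vertices. By Lemma~\ref{lem:outside}, the $(r-1)$-prefix of $L$ is blank and $L$ is rising. If a vertex of $U$ immediately precedes $L$, then $P$ has an interval forbidden by (S4). If a vertex of $U$ immediately follows $L$, then $P$ has an interval forbidden by (S3). Both are impossible. Hence $P$ has at most $|U|+(|U|+1)r(2M+1)$ vertices, and we may take $C=1+2r(2M+1)$.

For the last statement, choose $U$ of size $\floor{n/(2C)}$, which is at least $n/(4C)$. A path that meets $U$ has at most $n/2$ vertices, and any other path has at most $n-|U|$ vertices.
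\end{proof}

Taking $|U|=1$ gives arbitrarily large tournaments with a vertex that lies on no path of size more than $C$. Combining Theorem~\ref{thm:spanning} with~\eqref{eq:DM-linear}, \eqref{eq:DM-spanning}, and Corollary~\ref{cor:linear} gives the following.

\begin{cor}\label{cor:spanning}
For all sufficiently large $r$, the spanning path threshold is more than $k_r+\frac16(r-1)!$ and at most $k_r+\ceil{(1-\frac1e)(r-1)!}$. In particular, it exceeds the linear path threshold by $\Theta((r-1)!)$.
\end{cor}

\section{Conclusions}

For large $r$ coprime to $6$, the three thresholds of~\cite{DM} are distinct. The growing path threshold is less than $k_r$, the linear path threshold equals $k_r+1$, and the spanning path threshold is larger by a constant multiple of $(r-1)!$.

We have not determined the linear path threshold exactly when $r$ is divisible by $2$ or $3$. The obstruction in Lemma~\ref{lem:count} is that the high vertices can be equally spaced around a shift class, with identical codes between them. With four or more high vertices there is room to spare, but with two or three there is none. We do not know whether this is a feature of the problem or only of the proof. R\'edei's Theorem shows that the linear path threshold is $k_r$ when $r=2$, and the $(3,4)$-tournament conjecture, which our results leave open, would give the same for $r=3$.

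\begin{ques}
Is $f(n,r,k_r)$ linear in $n$ exactly when $r$ is divisible by $2$ or $3$?
\end{ques}

The conjecture of Devine and Milans that $f(n,r,k_r)=\Omega(n^\vep)$ also remains open. Theorem~\ref{thm:linear} shows that $\vep$ cannot exceed $1/2$ when $r\ge197$ and $\gcd(r,6)=1$.

\begin{ques}
For these $r$, is $f(n,r,k_r)=\Theta(\sqrt n)$?
\end{ques}

Finally, write the spanning path threshold as $(1-\frac{c_r}r)r!$. Corollary~\ref{cor:spanning} shows that $1/e-o(1)\le c_r<5/6$ for large $r$. A different choice of $\lambda$ lowers the upper bound slightly, and we have no reason to think that either bound is sharp.

\begin{ques}
Does $c_r$ converge as $r\to\infty$, and if so, to what?
\end{ques}

\end{document}
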